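\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Proof}{\noindent{\it Proof. }}
\newcommand{\qed}{\hspace*{\fill}$Q.E.D.$\par\medskip}

\begin{document}
\title{Automorphisms of simply connected surfaces with $p_g=q=0$ and $K^2=8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Since the work of Enriques, Campedelli and Godeaux it has been known that the
vanishing of $p_g$ and $q$ does not make a surface rational. One may then ask
how closely a surface of general type can imitate a given rational surface.
A minimal complex surface of general type with $p_g=q=0$ and $K^2=8$ has the
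Betti numbers of $\PP^1\times\PP^1$ and is called a {\em fake quadric}.
Bauer, Catanese and Grunewald \cite{BCG} classified those which are isogenous
to a product, and recorded two questions. Is every fake quadric a quotient of
the bidisk? And, as Hirzebruch is said to have asked, can a fake quadric be
simply connected?

The first question has a negative answer, found by Szab\'o \cite{Sz1}.
Borisov and Rito \cite{BR} and Szab\'o \cite{Sz2} have even constructed fake
quadrics with finite fundamental group, of orders $4000$ and $875$.
In \cite{Sz2} one also finds simply connected surfaces with $p_g=0$ and
$K^2=5,6$, obtained as cyclic covers of singular Godeaux surfaces. It is
therefore natural to look for a simply connected fake quadric among the cyclic
covers of simpler surfaces, and to ask which degrees can occur.

We do not decide Hirzebruch's question. What we prove is a negative answer for
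all surfaces with an automorphism of order $9$, $11$ or greater than $12$.

Adapting the terminology of \cite{BCG}, we call an automorphism of a fake
quadric $S$ {\em unmixed} if it acts trivially on $H^2(S,\mathbb Q)$, and
{\em mixed} otherwise. The unmixed automorphisms form a subgroup $G^0$ of
index at most $2$ in $\Aut(S)$. The result is the following.

\begin{theo}\label{main}
Let $S$ be a fake quadric which is simply connected or, more generally,
satisfies
\begin{itemize}
\item[$(*)$] every homomorphism $\pi_1(S)\to{\rm SO}(3)$ is trivial.
\end{itemize}
Then the order of every automorphism of $S$ appears in the following table.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
{\rm Intersection form} & {\rm Type} & {\rm Order}\\
\hline
{\rm even} & {\rm unmixed} & $1,\,2,\,3,\,4,\,5,\,6,\,7,\,10$\\
{\rm even} & {\rm mixed} & $4,\,8,\,12$\\
{\rm odd} & {\rm unmixed} & $1,\,3,\,5,\,7$\\
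{\rm odd} & {\rm mixed} & {\rm none}\\
\hline
\end{tabular}
\end{center}
The group $G^0$ embeds in ${\rm PGL}(2,\CC)$, and $|\Aut(S)|\le 60$.
If the intersection form is odd, then $\Aut(S)$ is cyclic of order at most $7$.
\end{theo}

We do not claim that any entry of the table is realized.

Xiao's general bound \cite{Xiao} gives $|\Aut(S)|\le 42^2K^2=14112$.
Involutions of fake quadrics were studied by Dolgachev, Mendes Lopes and
Pardini \cite{DMP}, automorphisms of the quaternionic ones by D\v zambi\'c and
Roulleau \cite{DR}, and automorphisms of those isogenous to a product by
Catanese and Frapporti \cite{CF}. On the topological side, the restriction on
involutions with isolated fixed points is due to Edmonds \cite{Ed}, and McCooey
\cite{Mc} determined the groups which act pseudofreely on $S^2\times S^2$.
The homeomorphism type alone does not bound the orders, since every cyclic
group acts on $\PP^1\times\PP^1$ with four fixed points.

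The proof compares two kinds of information. First, the holomorphic Lefschetz
formula forces an unmixed automorphism to have the same tangent weights as an
element of the torus of a Hirzebruch surface. This step is modelled on the
treatment of $\PP^2$ by Edmonds and Ewing \cite{EE}, and it determines the
action on several adjoint linear systems. Secondly, under $(*)$ the method of
Reider \cite{Re} remains valid when the discriminant is zero, by Donaldson's
theorem \cite{Do}; for this use of flat bundles compare Kotschick \cite{Ko}.
When the order is large, the linear systems contain too few characters to
separate the fixed points as that method requires. No computer calculation is
used.

Section \ref{arith} contains the arithmetic needed later, and Section
\ref{basics} the basic facts on line bundles and fixed points. In Sections
\ref{unmixed} and \ref{mixed} we bound the orders in the unmixed and in the
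mixed case. In Section \ref{groups} we pass from single automorphisms to the
whole group.

\section{Arithmetic preliminaries}\label{arith}

Throughout this section $n\ge3$, and a {\em unit} is an element of
$(\ZZ/n)^*$. The geometric meaning of the hypotheses will appear in Section
\ref{basics}.

\subsection{Weights}

For a unit $a$ we consider the following functions of $j=1,\dots,n-1$:
$$C_a(j):=\cot(\pi aj/n),\qquad S_a(j):=|\sin(\pi aj/n)|.$$
The next lemma is classical (Chowla, Franz). We recall the proof.

\begin{lemma}\label{indep}
Let $a_1,\dots,a_r,b_1,\dots,b_r$ be units.
\begin{itemize}
\item[{\rm (i)}] If $\sum C_{a_i}=0$, then every unit $a$ occurs among the
$a_i$ as often as $-a$.
\item[{\rm (ii)}] If $\prod S_{a_i}=\prod S_{b_i}$, or if
$\prod|C_{a_i}|=\prod|C_{b_i}|$, then the $a_i$ and the $b_i$ agree up to order
and signs.
\end{itemize}
\end{lemma}

\Proof Let $\psi$ be a nontrivial primitive Dirichlet character whose conductor
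$f$ divides $n$. Evaluate the relation at $j=mn/f$, with $m$ prime to $f$,
taking logarithms in case (ii). Then multiply by $\overline\psi(m)$ and sum over
$m$ modulo $f$.

For odd $\psi$ we have
$\sum_m\overline\psi(m)\cot(\pi m/f)=\frac{2f}{\pi}L(1,\overline\psi)\neq0$.
In case (i) we therefore get $\sum\psi(a_i)=0$ for all odd characters of
$(\ZZ/n)^*$, which is the assertion.

For even $\psi$ the Fourier series of $\log|\sin|$ and $\log|\cot|$ give
\begin{align*}
\sum_m\overline\psi(m)\log|\sin(\pi m/f)|&=-\tau(\overline\psi)L(1,\psi),\\
\sum_m\overline\psi(m)\log|\cot(\pi m/f)|
&=(2-\psi(2))\,\tau(\overline\psi)L(1,\psi),
\end{align*}
where $\tau$ is the Gauss sum. Neither number is zero. In case (ii) we get
$\sum\psi(a_i)=\sum\psi(b_i)$ for all even characters, the trivial one
included. \qed

\begin{prop}\label{weights}
Let $(a_i,b_i)$, $i=1,\dots,4$, be unordered pairs of units such that
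$$\sum_{i=1}^4\frac1{(1-t^{a_i})(1-t^{b_i})}=1
\qquad\text{whenever } t^n=1,\ t\ne1 .$$
Then there are units $u,v,w$ such that the four pairs are
$$(u,v),\quad(u,-v),\quad(-u,w),\quad(-u,-w).$$
\end{prop}

\Proof For $t=\exp(2\pi\sqrt{-1}\,j/n)$ we have
$(1-t^a)^{-1}=\frac12(1+\sqrt{-1}\,C_a(j))$. Hence
$$\sum(C_{a_i}+C_{b_i})=0,\qquad\sum C_{a_i}C_{b_i}=0 .$$
By Lemma \ref{indep}(i) the eight weights can be matched in opposite pairs.
This arranges the four pairs in cycles of the form
$(c_1,-c_2),(c_2,-c_3),\dots,(c_m,-c_1)$. We go through the possible lengths of
the cycles, using the second equation. Note that $C_a(1)$ is nonzero and
determines $a$.

{\em Length $4$.} The equation is $(C_{c_1}+C_{c_3})(C_{c_2}+C_{c_4})=0$. We
may assume $c_3=-c_1$, and we take $u=c_1$.

{\em Lengths $3,1$.} Let the cycles be $a,b,c$ and $d$. The equation
$$C_aC_b+C_bC_c+C_cC_a+C_d^2=0$$
is equivalent to
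$$\sin((a+b+c)\theta)\,\sin^2(d\theta)
=-\sin(a\theta)\sin(b\theta)\sin(c\theta),\qquad\theta=\pi j/n .$$
The right side never vanishes, so $a+b+c$ is a unit. By Lemma \ref{indep}(ii)
two of $a,b,c$, say $a$ and $b$, are equal to $\pm d$. If $a=b$, the equation
gives $c=-a$. After a cyclic permutation we thus have in any case $b=-a$ and
$d=\pm a$. The pairs are $(a,a)$, $(a,-a)$, $(-a,c)$, $(-a,-c)$.

{\em Lengths $2,2$.} Here $C_aC_b+C_cC_d=0$. The second cycle is unchanged if
we exchange $c,d$ or change both their signs. By Lemma \ref{indep}(ii) we may
thus assume $c=a$, and then $d=-b$. The pairs are $(\pm a,\pm b)$.

{\em Lengths $2,1,1$.} Here $2C_aC_b+C_c^2+C_d^2=0$. The sum $\sum_jC_a(j)^2$
does not depend on $a$, so summing over $j$ gives $\sum_j(C_a+C_b)^2=0$. Thus
$b=-a$ and $2C_a^2=C_c^2+C_d^2$. For $j=a^{-1}$ the left side is as large as
possible, which forces $c,d=\pm a$. The pairs are $(\pm a,\pm a)$.

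{\em Lengths $1,1,1,1$.} A sum of nonzero real squares does not vanish. \qed

\subsection{Triples}

In the ring $\ZZ[t]/(t^n-1)$ we use the Laurent polynomials
$$\langle r,s\rangle:=\frac{t^r-t^{s+1}}{1-t}.$$
Thus $\langle r,s\rangle$ equals $t^r+\dots+t^s$ if $r\le s$, is zero if
$r=s+1$, and equals $-(t^{s+1}+\dots+t^{r-1})$ if $r\ge s+2$. The
{\em multiplicity} of a residue $r$ in an element of this ring is the
coefficient of $t^r$.

\begin{prop}\label{triples}
Let $n\ge8$ and let $1\le v\le w<n/2$ be integers prime to $n$. Put
\begin{equation}\label{W}
W:=\langle-1,1\rangle+\langle w-1,v+1\rangle+\langle n-w-1,n-v+1\rangle .
\end{equation}
Assume that
\begin{itemize}
\item[{\rm (i)}] all multiplicities in $W$ are nonnegative,
\item[{\rm (ii)}] $-2w-2$, $2w-2$ and $3w-2$ have positive multiplicity,
\item[{\rm (iii)}] if two of the residues $2\pm2v$, $-2\pm2w$ coincide, their
common value has multiplicity at least $2$.
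\end{itemize}
Then $w-v\in\{0,1,3\}$, we have $v=w$ if $w\le3$, and $(n,w)$ is one of
$$(9,2),\quad(9,4),\quad(10,3),\quad(11,3),\quad(11,4),\quad(13,5).$$
\end{prop}

\Proof Note that $n-w-1\ge w$. If $w-v\ge4$, then $v+2$ has multiplicity $-1$.
So $w-v\le3$. An integer in $[-1,n-2]$ of positive multiplicity lies in one of
the intervals
$$[-1,1],\qquad[w-1,v+1],\qquad[n-w-1,n-2].$$
Applied to $n-2w-2$, this gives
\begin{equation}\label{alt}
n\le2w+3\qquad\text{or}\qquad3w+1\le n\le2w+v+3 .
\end{equation}

Suppose $n\ge3w$. Then $0\le2w-2<n-w-1$, whence $2w-2\le v+1$. So $(v,w)$ is
$(1,1)$, $(1,2)$, $(2,2)$ or $(3,3)$, and (\ref{alt}) leaves
$$(n,v,w)=(9,2,2),\ (10,3,3),\ (11,3,3).$$

Suppose $n<3w$. Then $n\le2w+3$ by (\ref{alt}). The integer $3w-2-n$ lies in
$[-1,w-3]$ and has positive multiplicity, so it is at most $1$. This leaves
$$(n,w)=(8,3),\ (9,4),\ (11,4),\ (12,5),\ (13,5).$$
If $w-v=2$, then $2+2v=2w-2$. This residue occurs in neither of the first two
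summands of $W$ and at most once in the third, against (iii). In particular
$n=8$ or $12$ forces $v=w=n/2-1$. But then $2+2v\equiv-2-2w\equiv0$, while $0$
has multiplicity $1$, again against (iii). \qed

\section{Basics on fake quadrics satisfying $(*)$}\label{basics}

From now on $S$ is a fake quadric satisfying $(*)$, and $K$ is its canonical
class.

\subsection{Line bundles}

By $(*)$ we have $H_1(S,\ZZ)=0$. Hence ${\rm Pic}(S)=H^2(S,\ZZ)$ is a
unimodular lattice of signature $(1,1)$, in which $K$ is a characteristic vector
of square $8$. We can choose rational coordinates with
$$(a,b)\cdot(a',b')=ab'+a'b,\qquad K=(2,2),$$
such that the lattice is $\ZZ^2$ if it is even, and is generated by
$(1,\frac12)$ and $(1,-\frac12)$ if it is odd. In both cases it contains
$$F:=(0,1).$$
A class $(a,b)$ has Euler characteristic $(a-1)(b-1)$ and arithmetic genus
$(a+1)(b+1)$. We write $(a,b)\le(a',b')$ if $a\le a'$ and $b\le b'$.

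We use two inequalities of Miyaoka for minimal surfaces of general type. A
smooth rational curve of self-intersection $-m$ satisfies
$(m+1)^2/m\le3c_2-K^2$, see \cite{Mi1}. An irreducible curve $D$ of geometric
genus $0$ satisfies
\begin{equation}\label{miy}
\frac{\alpha^2}2(D^2+3KD+6)-2\alpha(KD+3)+3c_2-K^2\ge0
\qquad(0\le\alpha\le1),
\end{equation}
see \cite[Theorem 1.3]{Mi2}. In our case $3c_2-K^2=4$.

By the first inequality $S$ contains no smooth rational curve, so $K$ is ample.
An irreducible curve of class $(a,b)$ therefore has $a+b>0$ and
$(a+1)(b+1)>0$. Consequently
\begin{equation}\label{cone}
a\ge0,\qquad b\ge-\tfrac12,\qquad\text{and}\quad b\ge1\ \text{ if }\ a=0 .
\end{equation}
In particular $K-F=(2,1)$ is nef and big. By the Kodaira--Ramanujam theorem,
$2K$ and $2K-F$ have no higher cohomology, so $h^0(2K)=9$ and $h^0(2K-F)=6$.

\begin{lemma}\label{flat}
Let $E$ be a vector bundle of rank $2$ with $4c_2(E)\le c_1(E)^2$. Then $E$ has
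an invertible subsheaf $A$ with $c_1(E)\le2A$.
\end{lemma}

\Proof Suppose that $E$ is slope stable with respect to $K$. By \cite{Do} it
has a Hermite--Einstein metric. The Kobayashi--L\"ubke inequality gives
$4c_2=c_1^2$, and the metric is projectively flat. So $\PP(E)$ comes from a
homomorphism $\pi_1(S)\to{\rm PU}(2)={\rm SO}(3)$. By $(*)$ it is trivial. Then
$E$ is a sum of two copies of a line bundle, which is not stable.

Thus there is a saturated invertible subsheaf $A$ with $(2A-c_1)K\ge0$. From
$c_2\ge A(c_1-A)$ we get $(2A-c_1)^2\ge c_1^2-4c_2\ge0$. The two coordinates of
$2A-c_1$ have nonnegative sum and product, so both are nonnegative. \qed

\begin{prop}\label{reider}
\begin{itemize}
\item[{\rm (i)}] We have $h^0(K+F)=2$ and $h^1(K+F)=h^2(K+F)=0$.
\item[{\rm (ii)}] Let $L$ be a line bundle with $LK>0$, and let $Z$ be a finite
subscheme of length at most $L^2/4$. If $H^0(K+L)\to H^0((K+L)|_Z)$ is not
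surjective, there is a nonzero effective divisor $C$ with $C\le L/2$.
\end{itemize}
\end{prop}

\Proof In (ii), Serre duality gives a nonsplit extension
$$0\to\OO_S\to E_0\to\mathcal I_Z\otimes L\to0 .$$
Lemma \ref{flat} applies to the double dual $E$ of $E_0$ and yields
$A\subset E$ with $L\le2A$. As $AK>0$, there is no nonzero map $A\to\OO_S$. So
the induced map $A\to L$ is nonzero, and it vanishes on an effective divisor
$C\sim L-A\le L/2$. If $C=0$, then $E=\OO_S\oplus L$ and the extension splits.
This proves (ii).

If $H^1(-F)\ne0$, the same argument with $L=F$ and $Z=\emptyset$ gives a nonzero
effective divisor $C\le(0,\frac12)$, which contradicts (\ref{cone}). Now (i)
follows from Serre duality and Riemann--Roch. \qed

\subsection{Fixed points}

An automorphism fixes $K$, so a mixed one acts by $(a,b)\mapsto(b,a)$. This map
does not preserve the odd lattice. The topological Lefschetz number is $4$ in
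the unmixed case and $2$ in the mixed case.

\begin{lemma}\label{four}
A nontrivial unmixed automorphism has exactly four fixed points. There is no
mixed involution.
\end{lemma}

\Proof Let $g$ have prime order $p$. Since $H^*(S,\ZZ)$ is free of rank $4$,
Smith's inequality says that the sum of the Betti numbers modulo $p$ of the
fixed locus is at most $4$. A fixed curve is smooth of positive genus. It would
thus have genus $1$ and be the whole fixed locus, whereas the Lefschetz number
is not zero.

Hence every nontrivial automorphism has finitely many fixed points, and their
number is the Lefschetz number. For a mixed involution the holomorphic
Lefschetz formula would read $1=\frac14+\frac14$. \qed

Let $G$ be a cyclic group of unmixed automorphisms, of order $n\ge2$. It fixes
four points and acts freely elsewhere. We identify its character group with
$\ZZ/n$, and its representation ring with $\ZZ[t]/(t^n-1)$. The cotangent
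weights $(a_i,b_i)$ at the $i$-th fixed point are units.

Every line bundle $L$ is invariant under the cyclic group $G$, and so can be
linearized. Let $\lambda_i$ be the weight of its fibre at the $i$-th point. A
change of linearization adds a constant to all the $\lambda_i$. For $K$ we have
$\lambda_i=a_i+b_i$. By the holomorphic Lefschetz formula, the virtual
representation $\chi_G(L):=\sum(-1)^jH^j(S,L)$ satisfies
\begin{equation}\label{lef}
\chi_G(L)(t)=\sum_{i=1}^4\frac{t^{\lambda_i}}{(1-t^{a_i})(1-t^{b_i})}
\qquad(t^n=1,\ t\ne1).
\end{equation}
Together with $\chi_G(L)(1)=\chi(L)$, this determines $\chi_G(L)$.

We also need the standard localization formula modulo $n$.

\begin{lemma}\label{loc}
If $L,M$ are linearized with weights $\lambda_i,\mu_i$, then
$$L\cdot M\equiv\sum_{i=1}^4\frac{\lambda_i\mu_i}{a_ib_i}\pmod n .$$
\end{lemma}

\Proof Represent $L,M$ by the divisors of general invariant rational sections.
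Free orbits contribute multiples of $n$ to $L\cdot M$. At the $i$-th fixed
point choose coordinates $x,y$ of weights $a_i,b_i$. The two divisors have local
equations $x^rf$ and $y^sh$, where $f,h$ are invariant meromorphic germs,
$ra_i\equiv-\lambda_i$ and $sb_i\equiv-\mu_i$.

On a branch of a curve whose stabilizer has order $d$, the order of an invariant
function is divisible by $d$, and the orbit of the branch has $n/d$ elements.
So $f$ and $h$ contribute multiples of $n$, and the local intersection number
is congruent to $rs$. \qed

\begin{lemma}\label{odd}
If the intersection form is odd, then $\Aut(S)=G^0$ has odd order.
\end{lemma}

\Proof We know that $\Aut(S)=G^0$. Suppose there is an involution, and give
$\OO_S$ the nontrivial linearization. For every $L$, Lemma \ref{loc} yields
$L^2\equiv\sum\lambda_i^2\equiv\sum\lambda_i\equiv L\cdot\OO_S=0\pmod2$. \qed

\section{The unmixed case, classification of the orders}\label{unmixed}

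In this section $G$ is a cyclic group of unmixed automorphisms of order
$n\ge3$. Formula (\ref{lef}) for $L=\OO_S$ is the hypothesis of Proposition
\ref{weights}. We may therefore choose the identification of the character
group with $\ZZ/n$, and name the fixed points $P_\pm,Q_\pm$, so that the
cotangent weights are
\begin{equation}\label{normal}
(1,\pm v)\ \text{ at }P_\pm,\qquad(-1,\pm w)\ \text{ at }Q_\pm,
\qquad1\le v\le w<n/2 .
\end{equation}
Our aim is

\begin{prop}\label{propun}
Either $n\le7$, or $n=10$ and $v=w=3$.
\end{prop}

\subsection{Curves of small degree}

\begin{lemma}\label{small}
If $n\ge8$, every curve $D$ on $S$ has $KD\ge4$.
\end{lemma}

\Proof Let $D$ have the smallest possible degree $KD$, and suppose $KD\le3$.
All members of $|D|$ are reduced and irreducible, and one of them is invariant.
So we may assume that $D$ is invariant. Its arithmetic genus $p_a$ is at most
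$(1+KD/4)^2$, whence $p_a\le3$. Since $n$ does not divide $KD$, Lemma \ref{loc}
shows that $D$ contains a fixed point.

Let $\gamma$ be the genus of the normalization $\widetilde D$, and $h$ the
genus of $\widetilde D/G$. Suppose that $r$ points of $\widetilde D$ lie over
the fixed points and that they form $k$ orbits. Then $r-k\le p_a-\gamma$, and
$G$ acts freely outside these $r$ points. With $e:=2h-2+k$ we obtain
$$ne=2\gamma-2+r\le\gamma+p_a-2+k\le4+k\le6+e .$$
As $n\ge8$, this forces $e\le0$. Hence $\gamma=0$ and $r\le2$. So $r=2$, and the
two points are the fixed points of $G$ on $\widetilde D=\PP^1$. Let $c,-c$ be
their cotangent weights.

By the index theorem, $D^2\le0$ if $KD=2$, and $D^2\le1$ if $KD=3$. Both cases
contradict (\ref{miy}) for $\alpha=3/4$. So $KD=1$, and $D=(1,-\frac12)$ by
(\ref{cone}). Thus $D^2=-1$, and $D$ has a single singular point, a node or a
cusp, which is fixed by $G$.

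If it is a node, it is the only fixed point on $D$ and has weights $(c,-c)$.
Then $K$ has weight $0$ there, and Lemma \ref{loc} gives $KD\equiv0\pmod n$,
which is false.

If it is a cusp, we may assume that it has weights $(2c,3c)$, so that $n$ is
prime to $6$. The other fixed point on $D$ has weights $(-c,c')$. The weights
of $\OO_S(-D)$ at these two points are $6c$ and $c'$. Lemma \ref{loc} gives
$-1=D^2\equiv6-c'/c$, that is, $c'=7c$. By (\ref{normal}) any two fixed points
share a weight up to sign. So $2$ or $3$ is congruent to $\pm1$ or $\pm7$
modulo $n$. This is impossible for $n\ge8$ prime to $6$. \qed

\begin{prop}\label{ample}
If $n\ge8$, then $2K$ is very ample and $|2K-F|$ has no base points.
\end{prop}

\Proof Apply Proposition \ref{reider}(ii) with $L=K$, $L^2=8$, and with
$L=K-F$, $L^2=4$. If either assertion fails, there is a nonzero effective
divisor $C\le(1,1)$. By Lemma \ref{small} we must have $C=(1,1)$. But then
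$2C\in|K|$, against $p_g=0$. \qed

\subsection{The case: $n\ge8$}\label{large}

The weights of $2K$ are $2\pm2v$ at $P_\pm$ and $-2\pm2w$ at $Q_\pm$. By
(\ref{lef}) the representation $H^0(2K)$ is
$$\frac{t^{-1}(t^w+1+t^{-w})-t^2(t^v+1+t^{-v})}{1-t},$$
since this Laurent polynomial also has the right value $9$ at $t=1$. It is the
element $W$ of (\ref{W}).

By Proposition \ref{ample}, $H^0(2K)$ maps equivariantly onto the space of
$1$-jets at each fixed point, and onto the sum of the fibres at any two fixed
points. The weights $2w-2$ and $3w-2$ occur in the $1$-jets at $Q_+$, and
$-2w-2$ occurs at $Q_-$. So all the hypotheses of Proposition \ref{triples}
hold. To prove Proposition \ref{propun} it remains to exclude $n=9,11,13$.

\subsection{The case: $n$ a power of an odd prime}

\begin{lemma}\label{F}
Let $n$ be a power of an odd prime. Then $F$ has a linearization of one of the
following kinds.
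\begin{itemize}
\item[{\rm (A)}] The weights are $0$ at $P_\pm$ and $-1$ at $Q_\pm$.
\item[{\rm (B)}] The weights are $\pm v/2$ at $P_\pm$ and $\pm w/2$ at $Q_\pm$.
Moreover $v=w$, or one of $w-v$, $w+v$ is congruent to $\pm2$ modulo $n$.
\end{itemize}
In both cases $H^0(K+F)$ is the sum of two distinct characters.
\end{lemma}

\Proof Since $n$ is odd, we can linearize $F$ so that its four weights have sum
zero. We write them as $(\beta\pm\alpha v)/2$ at $P_\pm$ and
$(-\beta\pm\alpha'w)/2$ at $Q_\pm$. Apply Lemma \ref{loc} to $F\cdot\OO_S=0$,
where $\OO_S$ has weight $1$, then to $F^2=0$ and $FK=2$. We get
$$\alpha=\alpha',\qquad\alpha\beta=0,\qquad\alpha+\beta=1$$
in the local ring $\ZZ/n$. So $(\alpha,\beta)$ is $(0,1)$ or $(1,0)$.

In the first case we subtract $1/2$ from all weights and obtain (A). By
(\ref{lef}) and Proposition \ref{reider}(i), $H^0(K+F)=t^{-1}+1$.

In the second case choose integers $0<x,y<n/2$ with $2x\equiv\pm v$ and
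$2y\equiv\pm w$. Then
$$H^0(K+F)=\frac{t^y+t^{-y}-t\,(t^x+t^{-x})}{1-t}
=\langle y,x\rangle+\langle n-y,n-x\rangle .$$
The exponents of the first summand lie between $0$ and $n/2$, those of the
second between $n/2$ and $n$. If $|x-y|\ge2$, one summand has negative
coefficients, which cannot cancel. So $|x-y|\le1$, and this gives (B). The
representation is then $t^x+t^{-x}$, or a sum of two consecutive powers of $t$.
\qed

\subsection{The case: $n=9,\,11,\,13$}

Suppose first that we are in case (B) of Lemma \ref{F}. For the triples allowed
by Proposition \ref{triples}, neither $w-v$ nor $w+v$ is congruent to $\pm2$.
So $v=w$, and the cotangent weights are $(\pm1,\pm v)$. Multiply the
identification of the character group with $\ZZ/n$ by $v^{-1}$, and exchange
the two coordinates at each point. After renaming the points we obtain another
normalization (\ref{normal}), for which $F$ has a linearization of kind (A).
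Section \ref{large} applies to every normalization, so it suffices to treat (A).

In case (A) the weights of $2K-F$ are $2\pm2v$ at $P_\pm$ and $-1\pm2w$ at
$Q_\pm$. By (\ref{lef}),
$$H^0(2K-F)=\langle0,1\rangle+\langle w,v+1\rangle+\langle n-w,n-v+1\rangle .$$
If $w-v=3$, then $v+2$ has multiplicity $-1$, which is absurd. Proposition
\ref{triples} leaves the following triples.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$(n,v,w)$ & Weights of $H^0(2K-F)$ & Point & Weight of the fibre\\
\hline
$(9,2,2)$ & $0,1,2,3,7,8$ & $Q_-$ & $4$\\
$(9,4,4)$ & $0,1,4,5,5,6$ & $Q_+$ & $7$\\
$(11,3,3)$ & $0,1,3,4,8,9$ & $Q_+$ & $5$\\
$(11,3,4)$ & $0,1,4,7,8,9$ & $Q_-$ & $2$\\
$(11,4,4)$ & $0,1,4,5,7,8$ & $Q_-$ & $2$\\
$(13,4,5)$ & $0,1,5,8,9,10$ & $Q_-$ & $2$\\
$(13,5,5)$ & $0,1,5,6,8,9$ & $Q_-$ & $2$\\
\hline
\end{tabular}
\end{center}
In each row the weight of the fibre does not occur among the sections. So the
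indicated point is a base point of $|2K-F|$. This contradicts Proposition
\ref{ample} and completes the proof of Proposition \ref{propun}.

\section{The mixed case, classification of the orders}\label{mixed}

\begin{prop}\label{propmix}
A mixed automorphism has order $4$, $8$ or $12$.
\end{prop}

\Proof Let $g$ be mixed, of order $2n$. If $n$ were odd, $g^n$ would be a mixed
involution, against Lemma \ref{four}. Since $g^2$ is unmixed, Proposition
\ref{propun} gives $n=2,4,6$ or $10$.

Suppose $n=10$. The four fixed points of $g^2$ have weights $(1,3)$, $(1,7)$,
$(9,3)$ and $(9,7)$, which are distinct as unordered pairs. As $g$ commutes with
$g^2$, it permutes these points and preserves their weights. So it fixes all
four, whereas its Lefschetz number is $2$. \qed

\section{The groups}\label{groups}

The table in Theorem \ref{main} follows from Propositions \ref{propun} and
\ref{propmix} and Lemma \ref{odd}. The remaining assertions rest on

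\begin{prop}\label{faithful}
The group $G^0$ acts faithfully on the pencil $|K+F|\cong\PP^1$.
\end{prop}

\Proof Otherwise an element of prime order $p$ acts on $H^0(K+F)$ by a scalar.
For odd $p$ this contradicts Lemma \ref{F}. For $p=2$ the trace would be
$\pm2$, whereas by (\ref{lef}) and Proposition \ref{reider}(i) it is a sum of
four terms $\pm\frac14$. \qed

\noindent{\it End of the proof of Theorem \ref{main}.}
By Proposition \ref{faithful}, $G^0$ is a finite subgroup of
${\rm PGL}(2,\CC)$. It is therefore cyclic, dihedral, $\mathfrak A_4$,
$\mathfrak S_4$ or $\mathfrak A_5$. Its elements have order at most $10$, so
either $|G^0|\le24$ or $G^0=\mathfrak A_5$.

In the first case $|\Aut(S)|\le48$. In the second case $\Aut(S)=G^0$. Indeed a
group containing $\mathfrak A_5$ with index $2$ is $\mathfrak S_5$ or
$\mathfrak A_5\times\ZZ/2$, and either would contain a mixed involution. Hence
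$|\Aut(S)|\le60$.

Finally, if the intersection form is odd, then $\Aut(S)$ is a subgroup of odd
order of ${\rm PGL}(2,\CC)$, by Lemma \ref{odd}. It is therefore cyclic, and its
order is $1$, $3$, $5$ or $7$. \qed

\end{document}
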